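\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[$l_\infty$-Fitting three-dimensional Euclidean distances]{A constant factor approximation algorithm for $l_\infty$-fitting three-dimensional Euclidean distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a polynomial time constant factor approximation algorithm for the following problem: given a dissimilarity $d$ on a finite set $X$, find points $p_x\in\R^3$, $x\in X$, minimizing the largest difference between $d(x,y)$ and the Euclidean distance from $p_x$ to $p_y$. Constant factors were known for the line, for the rectilinear plane and, with a superpolynomial running time, for the Euclidean plane. In three dimensions the known guarantee was proportional to the square root of the optimal error.
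\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1. Distance geometry problem.}
Recovering a configuration of points from their mutual distances is the basic task of distance geometry. It arises in molecular conformation, in the localization of sensors and in multidimensional scaling \cite{CrHa,LiLaMaMu}, and in many applications the points lie in three-dimensional space. When all distances are given exactly, the configuration is found by factoring a Gram matrix. This method is unstable. If the points are close to a line or to a plane and have diameter $D$, then an error $\epsilon$ in the distances leaves their positions uncertain by about $\sqrt{\epsilon D}$. The same can happen inside any cluster of the data, at any scale. We show that one can nevertheless find, in polynomial time, a configuration reproducing all distances up to $O(\epsilon)$.

\head{1.2. Definitions and the problem.}
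A \emph{dissimilarity} on a set $X$ of $n$ elements is a symmetric nonnegative function $d$ on $X^2$ vanishing on the diagonal. Its values are rational numbers written in binary. We denote the Euclidean norm by $|\cdot|$. The \emph{error} of a map $p:X\to\R^3$ is $\max_{x,y}\big|d(x,y)-|p_x-p_y|\big|$, and $\epsilon^*$ is the least possible error.

\medskip\noindent{\bf Problem $l_\infty$-FITTING-IN-$\R^3$:} \emph{Given $d$, find a map $p:X\to\R^3$ of minimum error.}

\head{1.3. Related work.}
Under the $l_\infty$-error, the best ultrametric can be computed exactly \cite{FaKaWa}. Factor 3 is achievable for tree distances \cite{Ag}, and factor 16 for Robinson dissimilarities \cite{ChSe}. H{\aa}stad, Ivansson and Lagergren \cite{HaIvLa} obtained factor 2 for the line, where the problem is already NP-hard. B\u{a}doiu \cite{Ba} obtained a constant factor for the rectilinear plane. The closest earlier result is due to B\u{a}doiu, Demaine, Hajiaghayi and Indyk \cite{BaDeHaIn}. It gives a constant factor for the Euclidean plane, in time which is quasi-polynomial when the spread of the data is polynomial.

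These papers leave three-dimensional space open. There the known guarantees are of order $\sqrt{\epsilon^*}$ for data of bounded diameter \cite{SiWa}, which matches the stability of near-isometries \cite{AlTrVa} and does not bound the approximation ratio. To our knowledge, no constant factor was known in $\R^3$ even in quasi-polynomial time. For multiplicative distortion a constant factor is impossible in any fixed dimension unless P$=$NP \cite{MaSi}.

\head{1.4. Our result and techniques.}
We prove that $l_\infty$-FITTING-IN-$\R^3$ has a deterministic polynomial time approximation algorithm whose factor is an absolute constant (Theorem \ref{main}). No assumption is made on the shape or the spread of the data. The factor and the degree of the polynomial are large, and we do not evaluate them.

The plan resembles the seriation algorithm of Chepoi and Seston \cite{ChSe}, which suggested the use of binary choices. They guess the error and fix a one-dimensional backbone, in their case a maximal chain. They show that, at the price of a constant factor, each remaining element has to choose between only two locations. These choices are tied by constraints of the form ``equal'' or ``different'', and \emph{any} solution of the constraints can be completed by a recursion along the backbone. Our backbone is the line through a diametral pair. The two choices are the two mirror images of the data as seen from a given point at a given scale.

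Two difficulties are specific to space. First, mirrored pieces must be joined again. Each joint costs $O(\epsilon)$, and these costs could add up over the scales. In Section 3 we prevent this by bending a flat piece out of its plane and back, which absorbs the discrepancy inherited from larger scales. Second, the pieces can turn about the backbone. In Section 4 we encode their positions by a bounded number of bits per scale and find these bits by dynamic programming. Section 5 assembles the solution.

Several other ingredients are borrowed. The bending is the commutator construction behind the ball-box theorem \cite{Mo}, used in the manner of Nash's corrugations \cite{Na}. Orientations as obstacles to extending near-isometries appear in the work of Damelin and Fefferman (see \cite{Da}). Fixing signs and then solving linear constraints is the method of \cite{Ba,BaDeHaIn,HaIvLa}. We also use Whitney's partitions of unity \cite{Wh}, a shifted dyadic grid \cite{Ar}, and a doubling argument similar to one used for the width of a point stream \cite{Ch}.

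\section{Preliminary results}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. Constants in the conclusion of a statement depend only on the constants in its hypotheses. Thresholds used by the algorithm are sufficiently large constants, fixed in the order of their appearance. Dilates of a centrally symmetric set are taken about its center.

\head{2.1. The backbone.}
Until Section 5 we assume that a number $\epsilon\ge\epsilon^*$ is given, and we rescale so that $\epsilon=1$. Let $p$ be an unknown map of error at most 1. Let $D=d(a,b)$ be the largest value of $d$. If $D\lesssim1$, a constant map has error $O(1)$. Otherwise
\[
t_x=\big(d(a,x)^2+D^2-d(b,x)^2\big)/2D
\]
differs by $O(1)$ from the coordinate of $p_x$ along the line $p_ap_b$. After moving each point by $O(1)$, we may assume that $p_x=(t_x,z_x)$ with $z_x\in\R^2$, and that $p$ has error at most a constant $c_0\ge1$.

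We keep a maximal subset of $X$ whose pairwise dissimilarities are at least $100c_0$. Each discarded element will be placed at a kept element at dissimilarity less than $100c_0$, which costs $O(1)$. Now $d(x,y)$ and $|p_x-p_y|$ agree within one percent, and we know $|z_x-z_y|^2$ up to $O(d(x,y))$. It suffices to compute $q:X\to\R^2$ such that
\begin{equation}\label{goal}
\big||q_x-q_y|^2-|z_x-z_y|^2\big|\lesssim d(x,y)\qquad\text{for all }x,y,
\end{equation}
because then the map $x\mapsto(t_x,q_x)$ has error $O(1)$.

\head{2.2. Views and charts.}
A \emph{view} is a pair $v=(x,r)$, where $x\in X$ and the \emph{scale} $r\ge1$ is a power of 2. Only $O(\log(nD))$ scales will be used. Let $\Gamma_v\subset\R^2$ be the convex hull of the disc of radius $r^{-1/2}$ about the origin and of the vectors
\[
\pm(z_y-z_x)/\max\{r,d(x,y)\},\qquad y\in X.
\]
Let $\gamma_v$ and $\beta_v$ be its circumradius and inradius, so $r^{-1/2}\le\beta_v\le\gamma_v\lesssim1$. Put
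\[
E_v=z_x+r\Gamma_v,\qquad \|u\|_v=\max_{f\in\Gamma_v}\ip fu .
\]
Informally, $\|u\|_v$ measures the effect of moving $z_x$ by $u$ on distances of order $r$ or more. Note that $|u|\le\|u\|_v/\beta_v\le\sqrt r\,\|u\|_v$.

For fixed $x$, the body $\Gamma_v$ decreases and $r\Gamma_v$ increases with $r$. Replacing $x$ by $x'$ with $d(x,x')\lesssim r$ changes $\Gamma_v$ by at most a constant factor. Hence, for $v'=(x',r')$,
\begin{equation}\label{nest}
r'\lesssim r,\ \ d(x,x')\lesssim r\quad\Longrightarrow\quad
\Gamma_v\subseteq C\,\Gamma_{v'}\ \text{ and }\ r'\Gamma_{v'}\subseteq Cr\Gamma_v .
\end{equation}
The views $v,v'$ are \emph{near} if $r'\approx r$ and $d(x,x')\lesssim r$. They are \emph{adjacent} if $x=x'$ and the scales differ by a factor 2, or if $r=r'$ and $d(x,x')\le r$. Near views are joined by a path of $O(1)$ adjacent views: go up in scale, across, and down. Since $\Gamma_v$ has area $O(\gamma_v\beta_v)$,
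\begin{equation}\label{area}
f,f'\in C\Gamma_v,\ \ |f'|\gtrsim\gamma_v\quad\Longrightarrow\quad
\text{the component of $f$ orthogonal to $f'$ is }O(\beta_v).
\end{equation}

A \emph{motion} is an isometry of $\R^2$. It is \emph{proper} if its determinant is $+1$.

\begin{lemma}\label{chart}
For each view $v=(x,r)$ one can compute $\gamma_v$ and $\beta_v$ up to constant factors, and a map $\varphi_v:X\to\R^2$, such that for some motion $Q_v$ with $Q_vz_x=0$:

\textup{(i)} each of $Q_vE_v$ and the rectangle $[-\gamma_vr,\gamma_vr]\times[-\beta_vr,\beta_vr]$ lies in a bounded dilate of the other;

\textup{(ii)} $\|Q_v^{-1}\varphi_v(y)-z_y\|_v\lesssim\max\{1,d(x,y)/r\}$ for all $y\in X$.
\end{lemma}

\begin{proof}
Put $a_y=\sqrt r\,(z_y-z_x)/\max\{r,d(x,y)\}$. By polarization we know all products $\ip{a_y}{a_{y'}}$ up to $O(1)$. If all estimates of $|a_y|^2$ are below a large constant, approximate every $a_y$ by 0. Otherwise let $y_1$ have the largest estimate, direct the first axis along $a_{y_1}$, and put $\lambda_1=|a_{y_1}|$. The products with $a_{y_1}$ give all first coordinates up to $O(1/\lambda_1)$. These coordinates are $O(\lambda_1)$, so by subtraction we know all products of second coordinates up to $O(1)$.

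Now repeat the step. Either all second coordinates are $O(1)$ and we approximate them by 0, or we take $y_2$ with the largest estimate, orient the second axis so that the second coordinate $\lambda_2$ of $a_{y_2}$ is positive, and obtain all second coordinates up to $O(1/\lambda_2)$. Put $\lambda_i=1$ if $y_i$ is not defined. Then $\sqrt r\,\Gamma_v$ is comparable to $[-\lambda_1,\lambda_1]\times[-\lambda_2,\lambda_2]$, which gives (i). Each $a_y$ is known with an error of $\|\cdot\|_v$-norm $O(r^{-1/2})$, and rescaling gives (ii).
\end{proof}

We call $\varphi_v$ the \emph{chart} of $v$, and $a_{y_1}/\sqrt r$, $a_{y_2}/\sqrt r$ its \emph{pivots}. The \emph{sign} $\sigma(v)=\det Q_v$ is unknown to the algorithm. Whenever the algorithm uses $\gamma_v$ or $\beta_v$, it uses the computed values.

A vector $(z_a-z_b)/s$ is \emph{visible} from $v$ if $r,d(x,a),d(x,b)\lesssim s$. It then belongs to $C\Gamma_v$, and the chart gives its coordinates with errors $O(1/(\gamma_vr))$ and $O(1/(\beta_vr))$. Therefore, for visible $f$ and $f'$,
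\begin{equation}\label{det}
\text{the chart of $v$ gives }\ \sigma(v)\det(f,f')\ \text{ up to }\ O\big(\gamma_v/(\beta_vr)\big).
\end{equation}

\head{2.3. Small motions.}
For a motion $M$ and a centrally symmetric compact convex set $E\subset\R^2$, define $[M]_E\ge0$ by
\[
[M]_E^2=\max_{z,z'\in E}\big||Mz-z'|^2-|z-z'|^2\big|.
\]
If $O$ is the linear part of $M$, then for $z\in E$ and $w\in E-E$ the definition gives
\begin{equation}\label{basic}
|Mz-z|\le[M]_E,\qquad |Ow-w|\le2[M]_E,\qquad |\ip w{Mz-z}|\le2[M]_E^2 .
\end{equation}
A proper motion $M$ is a translation or a rotation by an angle $\theta\in(-\pi,\pi]$. For $0\le s\le1$, we obtain $M^s$ by multiplying the translation vector or the angle by $s$.

\begin{lemma}\label{motions}
\textup{(i)} $[M^{-1}]_E=[M]_E$ and $[MM']_E\le[M]_E+[M']_E$.

\textup{(ii)} If $E'$ lies within distance $\delta$ of a bounded dilate of $E$, then $[M]_{E'}\lesssim[M]_E+\delta$.

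\textup{(iii)} If $M$ is proper, then $[M^s]_E\lesssim\sqrt s\,[M]_E$.

\textup{(iv)} If $S$ is a segment and $4$ divides $N$, then every motion $M$ is a product $M_1\cdots M_N$ of motions with $[M_i]_S\lesssim[M]_S/N$.
\end{lemma}

\begin{proof}
(i) The first equality is clear. Put $u=M'z-z$ and $u'=M^{-1}z'-z'$. Expanding $|MM'z-z'|^2=|z-z'+u-u'|^2$ shows that it differs from $|z-z'|^2$ by at most $[M']_E^2+[M]_E^2+2|u||u'|$.

(ii) The expression $|Mz-z'|^2-|z-z'|^2$ is affine in each of $z,z'$, so a bounded dilation costs a constant factor. If $z,z'$ are then shifted by $u,u'$ of length at most $\delta$, the expression changes by
\[
2\ip{Mz-z}{Ou-u'}+2\ip{(O^{-1}-1)(z-z')}{u}+O(\delta^2).
\]
By \eqref{basic} this is $O([M]_E\delta+\delta^2)$.

(iii) Identify $\R^2$ with $\mathbb C$. Then $M^sz-z=\lambda(Mz-z)$, where $\lambda=(e^{is\theta}-1)/(e^{i\theta}-1)$, or $\lambda=s$ for a translation. We have $|\lambda|\lesssim s$ and $|\mathrm{Im}\,\lambda|\lesssim s|\theta|$. By \eqref{basic}, $|\theta||w|\lesssim[M]_E$ for $w\in E-E$. So both $|\ip w{M^sz-z}|$ and $|M^sz-z|^2$ are $O(s[M]_E^2)$.

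(iv) Let $S=[-W,W]\subset\R\subset\mathbb C$ and $m=[M]_S$. The reflection in the real axis fixes $S$ and can be included in one factor at no cost. So assume that $Mz=e^{i\theta}z+a+ib$ and $m>0$. By \eqref{basic},
\[
|a+ib|\le m,\qquad |\theta|W\lesssim m,\qquad |a|W\lesssim m^2 .
\]
Let $R_\alpha$ denote the rotation by $\alpha$ about 0, and $T_c$ the translation by $ic$. Then $[R_\alpha]_S\le|\alpha|W$ and $[T_c]_S=|c|$. Take $\alpha=\min\{1,m/W\}$ and $c=-a/\sin\alpha$. Then $|c|\lesssim m$ and
\[
M=T_{b-c\cos\alpha}\,R_\alpha\,T_c\,R_{\theta-\alpha}.
\]
It remains to split each of the four factors into $N/4$ equal parts.
\end{proof}

Part (iv) is the bending mentioned in the introduction. It gains a factor $N$, whereas the roots in (iii) gain only $\sqrt N$.

A motion $M$ is \emph{small at} $v=(x,r)$ if $[M]_{E_v}\lesssim\sqrt r$. Equivalently, $\|Mz-z\|_v\lesssim1$ on $E_v$, and hence on every bounded dilate of $E_v$. By Lemma \ref{motions}, inverses and bounded products of small motions are small, and near views have the same small motions. In the coordinates given by $Q_v$, a proper motion $z\mapsto e^{i\theta}z+a+ib$ is small if and only if
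\begin{equation}\label{params}
|a|\lesssim1/\gamma_v,\qquad|b|\lesssim1/\beta_v,\qquad|\theta|\lesssim1/(\gamma_v\beta_vr).
\end{equation}
Indeed, by Lemma \ref{chart}(i), smallness amounts to the first two bounds together with $\gamma_v\beta_vr|\sin\theta|\lesssim1$ and $\gamma_v^2r(1-\cos\theta)\lesssim1$, and we have $\beta_v^2r\ge1$. If $\beta_v\sqrt r\lesssim1$, the reflection in the first axis is small too.

\section{Admissible mirror images}

\noindent{\bf 3.1. Solid views and blocks.}
A view is \emph{solid} if $\beta_v\sqrt r>K$, where $K$ is a large constant. The pivots of a solid view $v$ have determinant of order $\gamma_v\beta_v$ and are visible from every adjacent view $v'$. For large $K$ this exceeds the error in \eqref{det}. Thus we can decide whether $\sigma(v)=\sigma(v')$.

Call \emph{blocks} the connected components of the adjacency graph on solid views. Introduce a binary variable for each solid view, telling whether its chart is to be reflected in the first axis. The requirement that adjacent solid views get the same sign is a satisfiable system of equalities and inequalities between these variables. We take any solution and reflect the charts (and the motions $Q_v$) accordingly. From now on,
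\begin{center}
\emph{$\sigma$ is constant on each block.}
\end{center}
The signs of different blocks are beyond our control. This section shows that they are admissible whatever they are.

\begin{lemma}\label{transition}
For near views $v,v'$ one can compute a proper motion $A_{vv'}$ such that $Q_v^{-1}A_{vv'}Q_{v'}$ is small at $v$.
\end{lemma}

\begin{proof}
Let $v'=(x',r')$ and $B=Q_vQ_{v'}^{-1}$. If $B$ is not proper, some view on a short path from $v$ to $v'$ is not solid, so $\beta_{v'}\sqrt{r'}\lesssim1$. In that case multiply $B$ on the right by the reflection in the first axis, which is small. The proper motion $B$ is determined by $Q_vz_{x'}$ and by the direction of the first pivot of $v'$ in the coordinates of $v$. The chart $\varphi_v$ gives both with the precision \eqref{params}. If $v'$ has no pivot, then \eqref{params} allows every angle.
\end{proof}

\head{3.2. Coherent families.}
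Define the 2-Lipschitz function
\[
\rho(t)=\max\Big\{1,\ \max_{a,b\in X}\big(d(a,b)/4-|t-t_a|-|t-t_b|\big)\Big\}.
\]
A view $(x,r)$ is \emph{upper} if $r\ge\rho(t_x)$. In this case $|t_y-t_x|\lesssim r$ implies $d(x,y)\lesssim r$. Thus at upper scales proximity can be read on the backbone. At the lowest upper scales the data are wide:
\begin{equation}\label{wide}
r\approx\rho(t_x)\quad\Longrightarrow\quad\gamma_{(x,r)}\approx1 .
\end{equation}
This is clear if $\rho(t_x)=1$. Otherwise let $a,b$ attain the maximum. Then $r,d(x,a),d(x,b)\lesssim d(a,b)$ and $|t_a-t_b|\le d(a,b)/4$. Hence $(z_a-z_b)/d(a,b)$ is a visible vector of length at least $1/2$.

A family of motions $P_v$, indexed by the upper views, is \emph{coherent} if

\smallskip
{\bf (C1)} $P_v^{-1}P_{v'}$ is small at $v$ whenever $v,v'$ are adjacent (and hence whenever they are near);

{\bf (C2)} $\|P_v^{-1}P_{v'}z_x-z_x\|_v\lesssim1$ whenever $v=(x,r)$, $v'=(x,r')$ and $r'\le r$.
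\smallskip

\noindent Condition (C1) alone allows the errors to add up over the scales. Part (iii) of the next lemma reduces (C2) to a few comparisons per scale.

\begin{lemma}\label{chain}
Let $v_j=(x,r_j)$, $0\le j\le m$, be views with $r_0>\dots>r_m$; we write the index $j$ for $v_j$. Let $P_j$ be motions with linear parts $O_j$ such that $P_j^{-1}P_{j+1}$ is small at $v_j$. Put $y_j=P_jz_x$.

\textup{(i)} If $i\le j$, then $|O_jf-O_if|\lesssim r_j^{-1/2}$ for $f\in\Gamma_i$, and $\|O_i^{-1}O_ju\|_i\lesssim\|u\|_j$ for all $u$.

\textup{(ii)} For $z$ in a bounded dilate of $E_m$, we have $|P_mz-P_jz|\lesssim\sqrt{r_j}$ and $\|P_j^{-1}P_mz-z\|_j\lesssim m-j$.

\textup{(iii)} Suppose that $|y_m-y_j|\lesssim1/\beta_j$ for all $j$. Suppose also that there are indices $0=s_0<\dots<s_{k+1}=m$ and vectors $f_l\in C\Gamma_{s_l}$, $0\le l\le k$, each at least twice as long as the preceding one, such that
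\[
\gamma_j\lesssim|f_l|\quad(s_l\le j<s_{l+1}),\qquad
|\ip{O_{s_l}f_l}{y_j-y_{s_l}}|\lesssim1\quad(s_l\le j\le s_{l+1}).
\]
Then $\|P_j^{-1}y_m-z_x\|_j\lesssim1$ for all $j$.
\end{lemma}

\begin{proof}
(i) For $l\ge i$ we have $f\in\Gamma_l$, so $|O_{l+1}f-O_lf|\lesssim r_l^{-1/2}$ by \eqref{basic}. These bounds form a geometric series. It follows that $\ip{O_if}{O_ju}\le\ip fu+Cr_j^{-1/2}|u|\lesssim\|u\|_j$.

(ii) We have $P_{l+1}z-P_lz=O_lu_l$ with $\|u_l\|_l\lesssim1$, and so $|u_l|\lesssim\sqrt{r_l}$. Sum over $l$, using (i) for the second bound.

(iii) Put $\lambda_j(f)=\ip{O_jf}{y_m-y_j}$. We must bound $\lambda_j$ on $\Gamma_j$. By (i), (ii) and the last hypothesis,
\[
\lambda_j(f_l)=\lambda_{s_l}(f_l)+O(1)\qquad(s_l\le j\le s_{l+1}).
\]
For $f\in C\Gamma_j$ and $s_l\le j<s_{l+1}$, decompose $f$ along $f_l$ and its orthogonal. By \eqref{area} and the first hypothesis,
\[
|\lambda_j(f)|\le\frac{|f|}{|f_l|}\,|\lambda_j(f_l)|+O(1).
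\]
Together these give $|\lambda_{s_l}(f_l)|\le\frac12|\lambda_{s_{l+1}}(f_{l+1})|+O(1)$ for $l<k$. Moreover $\lambda_{s_k}(f_k)=O(1)$, because $\lambda_m=0$. So all $\lambda_{s_l}(f_l)$ are bounded, and the two displayed estimates finish the proof.
\end{proof}

Coherence is preserved if each $P_v$ is multiplied on the right by a motion small at $v$. For (C1) this is clear. For (C2), the change of $P_{v'}$ is handled by Lemma \ref{chain}(i), and the change of $P_v$ acts on a point of a bounded dilate of $E_v$.

\head{3.3. Prescribed signs at the upper scales.}

\begin{proposition}\label{flip}
There exists a coherent family with $\det P_v=\sigma(v)$ for all upper views $v$.
\end{proposition}

\begin{proof}
Let $N\ge4$ be a power of 2, to be fixed below. Until then, constants denoted by $C'$ may depend on $N$, and all other constants do not.

Take a sufficiently long interval containing all $t_x$, whose length is a power of $N$, and subdivide it repeatedly into $N$ equal closed intervals. An interval $I$ of length $r_I$ is \emph{active} if it contains some $t_x$ with $\rho(t_x)\le r_I$. We fix such an element $x_I$ and identify $I$ with the view $(x_I,r_I)$. Only active intervals are considered below. They form a tree.

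Call $I$ \emph{rigid} if $\beta_I\sqrt{r_I}>K'$, and \emph{flat} otherwise. Here $K'=K'(N)$ is so large that, for rigid $I$, every upper view $(x,r)$ with $r_I/N\le r\le Nr_I$ and $|t_x-t_{x_I}|\le2Nr_I$ lies in the block of $I$. This is possible by \eqref{nest}. In particular, intersecting rigid intervals of equal or consecutive levels have the same sign.

\smallskip\noindent\emph{Segments.}
Each flat $I$ gets a \emph{leader} $I^*$. It inherits the leader $J^*$ of its nearest flat ancestor $J$ if $J$ exists and $\gamma_I\le2\gamma_{J^*}$. Otherwise $I^*=I$. For each leader fix $f_{I^*}\in\Gamma_{I^*}$ of length $\gamma_{I^*}$. By \eqref{nest}, $\gamma_I\approx\gamma_{I^*}$. Let $S_I$ be the segment with ends $z_{x_I}\pm\sqrt{r_Ir_{I^*}}\,f_{I^*}$. These segments have three properties.

\smallskip
(a) $E_I$ lies within $C'\sqrt{r_I}$ of a bounded dilate of $S_I$. This follows from \eqref{area} and the flatness of $I$.

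(b) If $I$ is the nearest flat ancestor of a flat $I'$, then $S_{I'}$ lies within $C'\sqrt{r_I}$ of a bounded dilate of $S_I$. Indeed, if $I'$ is a leader, then $S_{I'}\subseteq E_{I'}$ and we apply \eqref{nest} and (a). Otherwise $S_{I'}$ is parallel to $S_I$ and shorter, and (a) applies to its center.

(c) If flat intervals $I,J$ of the same level intersect and $r_{J^*}\ge r_{I^*}$, then the reflection $R$ in the line of $S_J$ satisfies $[R]_{S_I}\le C'\sqrt{r_I}$. Indeed, $f_{J^*}\in C\Gamma_{I^*}$ and $|f_{J^*}|\approx\gamma_{I^*}$. By \eqref{area}, the sine of the angle between the two segments is at most $C'/(\gamma_{I^*}\sqrt{r_{I^*}})$. By (a) for $J$, the center of $S_I$ is within $C'\sqrt{r_I}$ of the mirror. Hence so is all of $S_I$, and Lemma \ref{motions}(ii) applies.

\smallskip\noindent\emph{Construction.}
Level by level, we assign motions to the endpoints of the intervals. An endpoint shared by two intervals of a level gets one motion at that level. Let $P_I$ and $P_IM_I$ be the motions at the left and right ends of $I$. We maintain the following invariant: if $I$ is rigid, both have determinant $\sigma(I)$. The two ends of the root get the same motion, whose determinant is the sign of the root.

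To pass to the next level, factor each $M_I$ as $M_1\cdots M_N$. For rigid $I$ take $M_i=M_I^{1/N}$. For flat $I$ use Lemma \ref{motions}(iv) with the segment $S_I$. The $i$-th subdivision point of $I$, $0\le i\le N$, provisionally gets the motion $P_IM_1\cdots M_i$.

Suppose that such a point is an end of a rigid interval of the new level and has the wrong determinant. Then the one or two intervals of the old level containing it are flat, since a rigid one would have supplied the right determinant. Among them take $J$ with the longest leader, and multiply the provisional motion on the right by the reflection in the line of $S_J$. This restores the invariant.

\smallskip\noindent\emph{The jumps $M_I$ remain bounded.}
For flat $I$ put $\mu_I=[M_I]_{S_I}/\sqrt{r_I}$. The jump of a child $I_1$ of $I$ is one factor $M_i$ multiplied by at most two reflections. By (c),
\begin{equation}\label{child}
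[M_{I_1}]_{S_I}\le(C\mu_I/N+C')\sqrt{r_I}.
\end{equation}
Let $I'\subseteq I_1$ be a flat interval whose nearest flat ancestor is $I$. Either $I'=I_1$, or $M_{I'}=M_{I_1}^s$ with $s=Nr_{I'}/r_I$. In both cases (b), \eqref{child} and Lemma \ref{motions}(ii),(iii) give
\[
\mu_{I'}\le C\mu_I/\sqrt N+C'.
\]
Fix $N$ so that $C/\sqrt N\le1/2$. A flat interval without flat ancestors has $\mu_I=0$. Therefore all $\mu_I$ are bounded. From now on all constants are absolute.

By (a), $M_I$ is small at $I$ for flat $I$. The same holds for rigid $I$. Indeed, $M_I$ is either the identity or $M_{J_1}^s$ with $s=r_I/r_{J_1}$, where $J_1$ is a child of the nearest flat ancestor $J$. By \eqref{child} and (a) we have $[M_{J_1}]_{E_I}\lesssim\sqrt{r_J}$, and Lemma \ref{motions}(iii) applies.

Now let $I'$ be a descendant of $I$ with no flat interval strictly between them. If $I$ is rigid, then $P_I^{-1}P_{I'}=M_I^s$ for some $s\in[0,1]$. If $I$ is flat, then $P_I^{-1}P_{I'}$ is a product of at most $N$ factors $M_i$, at most one reflection, and possibly a motion $M_{I_1}^s$. Therefore
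\begin{equation}\label{step}
P_I^{-1}P_{I'}\text{ is small at }I,\qquad\text{and}\qquad
[P_I^{-1}P_{I'}]_{S_I}\lesssim\sqrt{r_I}\ \text{ if $I$ is flat.}
\end{equation}

\smallskip\noindent\emph{Coherence.}
For each $x$ fix a nested sequence of intervals containing $t_x$. To an upper view $(x,r)$ assign the motion $P_I$ of the shortest of them with $r_I\ge r$. The intervals of two adjacent views have intersecting ancestors of a common level, at most two levels higher. So (C1) follows from \eqref{step} and the smallness of the jumps.

For (C2), fix $x$ and an interval $B$ of its sequence. We apply Lemma \ref{chain}(iii) to the flat ancestors of $B$, followed by $B$ itself. Since they are flat, $|y_m-y_j|\lesssim\sqrt{r_j}\lesssim1/\beta_j$. Let the indices $s_l$ be those of the leaders, and let the $f_l$ be their vectors. Put $s=s_l$, and for $s\le j<s_{l+1}$ write $y_{j+1}-y_j=O_ju_j$. Apply \eqref{step} and \eqref{basic} to an $O(\sqrt{r_j})$-neighborhood of a bounded dilate of the $j$-th segment, which contains $z_x$ by (a). We get
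\[
|u_j|\lesssim\sqrt{r_j},\qquad|\ip{f_l}{u_j}|\lesssim\sqrt{r_j/r_s},\qquad|O_{j+1}f_l-O_jf_l|\lesssim r_s^{-1/2}.
\]
Hence $|\ip{O_sf_l}{y_{j+1}-y_j}|\les_{}(1+j-s)\sqrt{r_j/r_s}$, and these bounds have a bounded sum. The lemma yields $\|P_A^{-1}P_Bz_x-z_x\|_A\lesssim1$ for every flat ancestor $A$ of $B$. For a rigid ancestor $A$, let $A'$ be the next flat ancestor of $B$ below $A$, or $B$ if there is none. The bound for $A$ follows from the bound for $A'$ by \eqref{step} and Lemma \ref{chain}(i).

Finally, if $\det P_v\ne\sigma(v)$, then the interval assigned to $v=(x,r)$ is flat, so $\beta_v\sqrt r\lesssim1$. We correct $P_v$ by a small reflection, which preserves coherence.
\end{proof}

\head{3.4. Prescribed signs at the lower scales.}
Where the data are wide, a second coordinate is known up to $O(1)$. The third one can then be computed with the prescribed signs.

\begin{proposition}\label{local}
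Let $v=(x_0,R)$ be an upper view with $\gamma_v\approx1$. Put $X_v=\{x:|t_x-t_{x_0}|\le4R\}$ and write $Q_vz_x=(u_x,h_x)$. For distinct $x,y\in X_v$, let $w(x,y)$ be the view at $x$ of least scale $\ge d(x,y)$, and put $\tau_{xy}=\sigma(v)\sigma(w(x,y))$. One can compute points $\xi_v(x)=(u'_x,h'_x)$, $x\in X_v$, such that $|u'_x-u_x|\lesssim1$, $|h'_x-h_x|\lesssim1/\beta_v$ and
\begin{equation}\label{height}
|h'_x-h'_y-\tau_{xy}(h_x-h_y)|\lesssim\frac{d(x,y)}{\max\{|h_x-h_y|,\sqrt{d(x,y)}\}} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence of $h'$.} Write $\beta_j(x)=\beta_{(x,2^j)}$. Choose $J$ such that $2^J\approx R$ exceeds four times the diameter of $X_v$. For $j\le J$ and $x\in X_v$, the body $\Gamma_{(x,2^j)}$ contains a vector of length $\approx1$ along the first axis of $v$. By \eqref{area},
\begin{equation}\label{osc}
|h_x-h_y|\lesssim2^j\beta_j(x)\qquad\text{if }d(x,y)\lesssim2^j .
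\end{equation}
Take a maximal $2^j$-separated subset of $p(X_v)$, and a partition of unity on $p(X_v)$ by $O(2^{-j})$-Lipschitz functions supported in the balls of radius $2^{j+1}$ about its points. Let $h^j$ be the corresponding average of the values of $h$ at these points. Then $h^0=h$ and $h^J$ is constant. The balls have bounded overlap, so \eqref{osc} gives
\[
|h^j_x-h_x|\lesssim2^j\beta_j(x),\qquad
|h^j_x-h^j_y|\lesssim d(x,y)\,\beta_j(x)\quad\text{if }d(x,y)\lesssim2^j .
\]
Put $\tau^j_x=\sigma(v)\sigma(x,2^j)$ when $(x,2^j)$ is solid. Elements with opposite values have dissimilarity larger than $2^j$. So $\tau^j$ extends to an $O(2^{-j})$-Lipschitz function from $X_v$ to $[-1,1]$. Define
\[
h'=h^J+\sum_{0\le j<J}\tau^j\,(h^j-h^{j+1}).
\]
Over a run of consecutive levels which are solid at $x$, the factor $\tau^j_x$ is constant and the sum telescopes. Recall that $\beta_j(x)$ decreases and $2^j\beta_j(x)$ increases with $j$. We use two estimates.

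\smallskip
(A) \emph{If $\beta_a(x)\lesssim2^{-a/2}$, then the terms with $j<a$ contribute $O(2^{a/2})$ to $h'_x$.} A non-solid level $j$ contributes $O(2^{j/2})$. A maximal solid run contributes $O(2^{j/2})$, where $j\le a$ is the level just above it. These bounds form a geometric series.

(B) \emph{If $d(x,y)\le2^b$ and $\beta_b(x)\lesssim2^{-b/2}$, then the terms with $j\ge b$ contribute $O(d(x,y)2^{-b/2})$ to $h'_x-h'_y$.} Call a level \emph{doubly solid} if it is solid at both $x$ and $y$. At such a level $\tau^j_x=\tau^j_y$. Any other level $j$ has $\beta_j(x)\lesssim2^{-j/2}$ and contributes $O(d(x,y)2^{-j/2})$. A maximal doubly solid run telescopes and contributes $O(d(x,y)\beta_j(x))=O(d(x,y)2^{-j/2})$, where $j\ge b$ is its lowest level.
\smallskip

Let $2^i$ be the scale of $w(x,y)$. If $i$ is not doubly solid, then $h_x-h_y$ and $h'_x-h'_y$ are both $O(2^{i/2})$ by \eqref{osc}, (A) and (B). So \eqref{height} holds. Otherwise let $b>i$ be the first level which is not doubly solid, or $J$ if there is none below $J$. Let $a(x)$ be the lowest level of the solid run at $x$ containing $i$, and define $a(y)$ likewise. Level 0 is never solid, so $\beta_{a(x)}(x)\lesssim2^{-a(x)/2}$, and the same holds at $y$. Telescope from $a(x)$ and $a(y)$ up to $b$, and apply (A) and (B) to the remaining terms. This gives
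\[
|h'_x-h'_y-\tau_{xy}(h_x-h_y)|\lesssim2^{a(x)/2}+2^{a(y)/2}+d(x,y)2^{-b/2},
\]
where the last term is absent if $b=J$. Let $m=\max\{|h_x-h_y|,\sqrt{d(x,y)}\}$, so $m\lesssim2^i\beta_i(x)$. Then $2^{a(x)/2}\lesssim1/\beta_i(x)\lesssim d(x,y)/m$, and similarly for $y$. If $b<J$, then $m\lesssim2^b\beta_b(x)\lesssim2^{b/2}$. This proves \eqref{height}.

If $\beta_v\sqrt R$ exceeds a large constant, then $(x,2^{J-1})$ lies in the block of $v$. The top run at $x$ then has $\tau^j_x=1$. If $a$ is its lowest level, (A) gives $|h'_x-h_x|\lesssim2^{a/2}\lesssim1/\beta_a(x)\lesssim1/\beta_v$. Otherwise (A) with $a=J$ gives $|h'_x-h_x|\lesssim\sqrt R\lesssim1/\beta_v$.

\smallskip\noindent\emph{Computation.}
The chart $\varphi_v$ gives $u'$, and it gives $h$ up to $O(1/\beta_v)$. From $u'$ we get $(h_x-h_y)^2$ up to $O(d(x,y))$. Hence we know $|h_x-h_y|$ with the precision required in \eqref{height}.

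The sign of $\tau_{xy}(h_x-h_y)$ is needed only when $(h_x-h_y)^2/d(x,y)$ exceeds a large constant. In that case $R$ is large, so $v$ has a first pivot $f$, with $|f|\approx1$. Both $f$ and $f'=(z_x-z_y)/2^i$ are visible from $w=w(x,y)$, and the required sign is that of $\sigma(w)\det(f,f')$. This determinant has absolute value $\approx|h_x-h_y|/2^i$, while the error in \eqref{det} is $O(2^{-i/2})$. So the chart of $w$ reveals the sign.

Thus, up to constant factors, the conditions on $h'$ form a known system of linear inequalities. We have shown that it is feasible, and we solve it by linear programming.
\end{proof}

\section{Locating the charts along the backbone}

Proposition \ref{flip} uses the unknown points $z_x$. We now search for a coherent family using only the charts.

\head{4.1. Boxes.}
Choose $H=O(\log(nD))$ and $L=\lceil\log_2(10n(H+1))\rceil$ so that $2^{H-L}>4D$. We need a shift $u$ such that
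\begin{equation}\label{shift}
\operatorname{dist}(t_x,\,u+2^j\mathbb Z)>2^{j-L}\qquad(x\in X,\ 0\le j\le H).
\end{equation}
Let $u$ be a random multiple of $2^{-L}$ in $[0,2^H)$, and let $u_j$ be $u$ rounded down to a multiple of $2^{j-L}$. The event $\operatorname{dist}(t_x,u_j+2^j\mathbb Z)\le2^{j-L+1}$ depends on $L$ bits of $u$ and has probability at most $5\cdot2^{-L}$. These probabilities add up to at most $1/2$. The method of conditional expectations finds in polynomial time a shift avoiding all the events, and this shift satisfies \eqref{shift}.

A \emph{box} is an interval $I$ between consecutive points of some $u+2^j\mathbb Z$ which contains a point $t_x$ with $\rho(t_x)\le r_I=2^j$. As before, we fix such an element $x_I$ and identify $I$ with the view $(x_I,r_I)$. The boxes form a binary tree with a single root and at most $n(H+1)$ nodes.

We look for proper motions $g_I$, one for each box. They define the motions $P_I=g_IQ_I$. To an upper view $(x,r)$ we assign the motion $P_I$ of the box of length $r$ containing $t_x$.

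\head{4.2. Symbols, registers and constraints.}
At the root, $g_I$ is the identity. For a box $I$ with parent $J$ we put $g_I=g_JA_{JI}M_I$. Here the \emph{symbol} $M_I$ is a motion $z\mapsto e^{i\theta}(z+a+ib)$ such that
\[
a\gamma_I,\qquad b\beta_I,\qquad\theta\gamma_I\beta_Ir_I
\]
are integers bounded by a constant. So each box has $O(1)$ possible symbols. By \eqref{params} and Lemma \ref{transition}, $P_J^{-1}P_I$ is small at $J$ for every choice of symbols. Hence Lemma \ref{chain}(i),(ii) applies along every branch of the tree.

Each box has a \emph{$\gamma$-leader}. It inherits the $\gamma$-leader $A$ of its parent unless $\gamma_I>\Lambda\gamma_A$, in which case it is its own leader. The root is its own leader. The constant $\Lambda$ is so large that the true value of $\gamma$ at least doubles from one leader to the next. The \emph{$\beta$-leaders} are defined in the same way. A box is \emph{linked} to the two leaders of its parent.

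For a box $I$ linked to $A$, consider the affine map
\[
T_{AI}=\operatorname{diag}(\gamma_A,\beta_A)\circ g_A^{-1}g_I .
\]
It satisfies $T_{AI}=T_{AJ}A_{JI}M_I$, starting from $T_{AA}=\operatorname{diag}(\gamma_A,\beta_A)$. The \emph{register} $\widetilde T_{AI}$ is computed by the same recurrence, with rounding at each step. At the box $I$, the constant term is rounded to a multiple of $1/H$, and the two columns of the linear part are rounded to multiples of $1/(H\gamma_Ir_I)$ and $1/(H\beta_Ir_I)$. The two registers of a box are determined by its symbol and the registers of its parent.

\begin{lemma}\label{register}
On a bounded dilate of $Q_IE_I$ we have $|\widetilde T_{AI}-T_{AI}|\lesssim1$. As the symbols vary, each register takes $H^{O(1)}$ values.
\end{lemma}

\begin{proof}
The rounding at an intermediate box $J$ adds an affine map which is $O(1/H)$ on bounded dilates of $Q_JE_J$. By Lemma \ref{chain}(ii), the motion $g_J^{-1}g_I=Q_JP_J^{-1}P_IQ_I^{-1}$ sends the points under consideration into such a dilate. There are at most $H$ roundings, which proves the first assertion.

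Again by Lemma \ref{chain}(ii), on $Q_IE_I$ the map $T_{AI}$ differs by $O(H)$ from $\operatorname{diag}(\gamma_A,\beta_A)Q_AQ_I^{-1}$. The latter map does not depend on the symbols. So each of the six coefficients of the register has $O(H^2)$ possible values.
\end{proof}

We impose two kinds of constraints, which the algorithm can test.

\smallskip
{\bf (F1)} If two boxes $I,I'$ of the same length have a common endpoint, then $A_{II'}^{-1}g_I^{-1}g_{I'}$ satisfies \eqref{params} for the view $I'$.

{\bf (F2)} If $I$ is linked to $A$ and $t_x\in I$, then $|\widetilde T_{AI}\varphi_I(x)-\operatorname{diag}(\gamma_A,\beta_A)\varphi_A(x)|\lesssim1$.

\begin{proposition}\label{constraints}
Some choice of symbols satisfies \textup{(F1)} and \textup{(F2)}. Every such choice defines a coherent family.
\end{proposition}

\begin{proof}
Up to the values of the constants, (F1) says that $P_I^{-1}P_{I'}$ is small. By Lemmas \ref{chart}, \ref{chain}(i) and \ref{register}, (F2) says that
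\begin{equation}\label{link}
\|P_A^{-1}P_Iz_x-z_x\|_A\lesssim1 .
\end{equation}

Let $P^*$ be the family given by Proposition \ref{flip}. The motions $g_I^*=P_I^*Q_I^{-1}$ are proper. After multiplying on the left by one proper motion, we may assume that $g^*$ is the identity at the root. We choose the symbols from the root down, so that the three parameters of $g_I^{-1}g_I^*$ are at most one grid step each.

Suppose that this holds at the parent $J$ of $I$. By (C1), the proper motion $A_{JI}^{-1}g_J^{-1}g_I^*$ satisfies \eqref{params}. Round its angle, remove the rounded rotation, and then round the remaining translation. This gives a symbol $M_I$ with the required property. The rounding error does not depend on the earlier steps, so the bound on the symbols is an absolute constant. The resulting family differs from $P^*$ by small motions. It is therefore coherent and satisfies (F1) and (F2).

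Conversely, assume (F1) and (F2). The boxes of two adjacent upper views have equal or touching ancestors at most two levels higher, so (C1) holds. For (C2), apply Lemma \ref{chain}(iii) to the boxes containing $t_x$, from the root down to the box of $v'$. Let $s$ be the index of a $\beta$-leader. By \eqref{link}, $|y_j-y_s|\lesssim1/\beta_s$ for all $j$ from $s$ up to and including the next $\beta$-leader. The values $\beta_s$ grow geometrically, and each $\beta_j$ is comparable to that of its leader. Hence $|y_m-y_j|\lesssim1/\beta_j$ for all $j$. The other hypothesis follows from \eqref{link} for the $\gamma$-leaders, with $f_l$ a longest vector in the body $\Gamma$ of the leader.
\end{proof}

\head{4.3. Solving the constraints.}

\begin{proposition}\label{dp}
Symbols satisfying \textup{(F1)} and \textup{(F2)} can be found in polynomial time.
\end{proposition}

\begin{proof}
Going down the tree, list all values which the pair of registers of each box can take. By Lemma \ref{register}, the lists have polynomial size.

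A \emph{state} of a box $I$ consists of its two registers and the symbols of all boxes which lie in $I$ and share an endpoint with $I$, including $I$ itself. By \eqref{shift}, each such box has length at least $2^{-L}r_I$. So there are at most $2L+1$ of them, and $I$ has $H^{O(1)}2^{O(L)}=(nH)^{O(1)}$ states.

Call a state \emph{feasible} if it extends to symbols for all boxes in $I$ which satisfy (F2) at these boxes and (F1) between any two of them. A constraint (F1) which involves both halves of $I$ concerns two boxes meeting at the midpoint of $I$. It depends only on the symbols along the two paths from the children of $I$ to these boxes. All these symbols are recorded in the states of the children. Hence a state of $I$ is feasible if and only if it satisfies (F2) at $I$, and the children of $I$ have feasible states which agree with it and satisfy the constraints at the midpoint. We compute the feasible states from the leaves up and recover the symbols from a feasible state of the root.
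\end{proof}

\section{The algorithm and its performance guarantee}

It remains to blend the local solutions. Write $s_+=\max\{s,0\}$. For a box $I$ and $x\in X$, put
\[
\widetilde\psi_I(x)=\Big(1-\frac{\operatorname{dist}(t_x,I)}{r_I}\Big)_+\Big(1-\Big|\log_2\frac{r_I}{2\rho(t_x)}\Big|\Big)_+,
\qquad
\psi_I(x)=\frac{\widetilde\psi_I(x)}{\sum_J\widetilde\psi_J(x)} .
\]
The boxes containing $t_x$ already contribute 1 to the denominator. If $\psi_I(x)>0$, then $\rho(t_x)<r_I<4\rho(t_x)$ and $\operatorname{dist}(t_x,I)<r_I$. So there are $O(1)$ such boxes for each $x$. By \eqref{wide}, Proposition \ref{local} applies to each of them.

For a given $\epsilon$, the procedure {\sf Locate}$(\epsilon)$ works as follows.

\begin{enumerate}
\item Compute the coordinates $t_x$, thin out $X$, and compute the charts of all views.
\item Solve the system of Subsection 3.1 and reflect the charts accordingly.
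\item Construct the boxes and compute the motions $g_I$ by Proposition \ref{dp}.
\item For each box with $\psi_I\not\equiv0$, compute $\xi_I$ by Proposition \ref{local}.
\item Return the points $(t_x,q_x)$, where $q_x=\sum_I\psi_I(x)\,g_I\xi_I(x)$, after restoring the discarded elements and the original scale.
\end{enumerate}

\noindent The main procedure runs {\sf Locate} for every $\epsilon$ in a list $\Delta$ defined below, and returns the map of least error.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for $\epsilon\ge\epsilon^*$, the procedure {\sf Locate}$(\epsilon)$ returns a map of error at most $C\epsilon$. Consequently, $l_\infty$-FITTING-IN-$\R^3$ has a deterministic polynomial time constant factor approximation algorithm.
\end{theorem}

\begin{proof}
We verify \eqref{goal}. Fix distinct $x,y$, and put $d=d(x,y)$, $e=z_x-z_y$ and $\rho=\rho(t_x)$. By Proposition \ref{constraints}, the motions $P_I=g_IQ_I$ form a coherent family. Let $O_I$ be their linear parts. By Proposition \ref{local},
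\begin{equation}\label{close}
g_I\xi_I(x)=P_Iz_x+O_Iu\quad\text{with}\quad\|u\|_I\lesssim1\qquad(x\in X_I).
\end{equation}

\smallskip\noindent\emph{Case 1: $d\ge\rho/100$.}
Then $\rho(t_y)\lesssim d$ as well. Take a view $v=(x,r)$ with $r\approx d$ and $r\ge4\max\{d,\rho(t_x),\rho(t_y)\}$. By \eqref{close}, (C1), (C2) and Lemma \ref{chain}(i), we have $\|P_v^{-1}g_I\xi_I(x)-z_x\|_v\lesssim1$ whenever $\psi_I(x)>0$. The same holds for $y$, since $(y,r)$ is adjacent to $v$. Averaging gives $q_x-q_y=O_v(e+u)$ with $\|u\|_v\lesssim1$. As $e\in r\Gamma_v$, both $\ip eu$ and $|u|^2$ are $O(r)$. This proves \eqref{goal}.

\smallskip\noindent\emph{Case 2: $d<\rho/100$.}
Consider the $O(1)$ boxes with $\psi_I(x)>0$ or $\psi_I(y)>0$. They have length $\approx\rho$ and are near each other. For each of them $x,y\in X_I$ and $|\psi_I(x)-\psi_I(y)|\lesssim d/\rho$. Put $e_I=g_I\xi_I(x)-g_I\xi_I(y)$. Proposition \ref{local} gives $|e_I|^2=|e|^2+O(d)$. We claim that for any two of these boxes
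\begin{equation}\label{agree}
|e_I-e_J|\lesssim\sqrt d .
\end{equation}

Let $w=w(x,y)$. Let $R_I$ be the identity if $\sigma(I)=\sigma(w)$, and otherwise the linear reflection fixing the direction of the first axis of $I$. By \eqref{height}, $e_I=O_IR_Ie+O(\sqrt d)$. Since $g_I$ is proper, $\det O_I=\sigma(I)$. So all the orthogonal maps $O_IR_I$ have the same determinant $\sigma(w)$, and the distance between two of them can be measured on a single unit vector.

Take the unit vector $f$ along the first axis of $I$. Then $R_If=f$ and $f\in C\Gamma_J$. By (C1), $|O_If-O_Jf|\lesssim\rho^{-1/2}$. If $R_J$ is a reflection, then $w$ and $J$ have different signs. So a path of views going from $w$ up to the scale of $J$ and then to $J$ contains a non-solid view, whose scale is $\gtrsim d$. By \eqref{nest}, $\beta_J\lesssim d^{-1/2}$, and hence $|R_Jf-f|\lesssim d^{-1/2}$. In all cases $O_IR_I-O_JR_J$ has norm $O(d^{-1/2})$. Since $|e|\lesssim d$, this proves \eqref{agree}.

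Put $\bar e=\sum_I\psi_I(x)e_I$. By \eqref{agree},
\[
|\bar e|^2=\sum_I\psi_I(x)|e_I|^2-\frac12\sum_{I,J}\psi_I(x)\psi_J(x)|e_I-e_J|^2=|e|^2+O(d).
\]
Fix one of the boxes, say $B$. The differences $\psi_I(x)-\psi_I(y)$ add up to zero, so
\[
q_x-q_y-\bar e=\sum_I\big(\psi_I(x)-\psi_I(y)\big)\big(g_I\xi_I(y)-P_Bz_y\big).
\]
By \eqref{close} and (C1), this vector equals $O_Bu$ with $\|u\|_B\lesssim d/\rho$. For the same reason $O_B^{-1}\bar e=e+O(\sqrt\rho)$, which lies in $C\rho\,\Gamma_B$. Hence $|\ip{\bar e}{O_Bu}|\lesssim d$ and $|u|^2\lesssim d^2/\rho\le d$. This proves \eqref{goal} in the second case.

\smallskip\noindent\emph{Running time.}
All steps of {\sf Locate} take time polynomial in the input size and in $\log(D/\epsilon)$. After rescaling, all lengths are $2^{O(H)}$ and all tolerances are $2^{-O(H)}$. So it suffices to compute square roots, logarithms and angles with polynomially many bits, and to replace rotations by nearby rational ones. A run with $\epsilon<\epsilon^*$ which fails or exceeds the time bound is discarded.

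\smallskip\noindent\emph{The list $\Delta$.}
We have $\epsilon^*=0$ if and only if the Gram matrix of $d$ is positive semidefinite of rank at most 3. In that case $d$ itself is the answer, and exact coordinates are obtained by factoring this matrix. Otherwise we use Menger's theorem, by which a dissimilarity is realizable in $\R^3$ whenever all its restrictions to at most six elements are \cite{Me}. It shows that the Gram matrix of some subset of at most six elements has a negative principal minor or a nonzero minor of order 4. This minor is a polynomial of bounded degree in boundedly many values of $d$. Hence $2^{-k}D\le\epsilon^*\le D$ for an integer $k$ polynomial in the input size. We take $\Delta=\{2^{-i}D:0\le i\le k\}$. This list contains a number $\epsilon$ with $\epsilon^*\le\epsilon\le2\epsilon^*$, so the returned map has error at most $2C\epsilon^*$.
\end{proof}

\begin{thebibliography}{99}
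\footnotesize
\bibitem{Ag} R. Agarwala, V. Bafna, M. Farach, M. Paterson and M. Thorup, On the approximability of numerical taxonomy (fitting distances by tree metrics), \emph{SIAM J. Comput.} 28 (1999).
\bibitem{AlTrVa} P. Alestalo, D. A. Trotsenko and J. V\"ais\"al\"a, Isometric approximation, \emph{Israel J. Math.} 125 (2001).
\bibitem{Ar} S. Arora, Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems, \emph{J. ACM} 45 (1998).
\bibitem{Ba} M. B\u{a}doiu, Approximation algorithm for embedding metrics into a two-dimensional space, \emph{SODA} 2003.
\bibitem{BaDeHaIn} M. B\u{a}doiu, E. D. Demaine, M. Hajiaghayi and P. Indyk, Low-dimensional embedding with extra information, \emph{Discrete Comput. Geom.} 36 (2006).
\bibitem{Ch} T. M. Chan, Faster core-set constructions and data-stream algorithms in fixed dimensions, \emph{Comput. Geom.} 35 (2006).
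\bibitem{ChSe} V. Chepoi and M. Seston, An approximation algorithm for $l_\infty$-fitting Robinson structures to distances, \emph{STACS} 2009, 265--276.
\bibitem{CrHa} G. M. Crippen and T. F. Havel, \emph{Distance Geometry and Molecular Conformation}, Research Studies Press, 1988.
\bibitem{Da} S. B. Damelin, \emph{Near Extensions and Alignment of Data in $\R^n$}, Wiley, 2024.
\bibitem{FaKaWa} M. Farach, S. Kannan and T. Warnow, A robust model for finding optimal evolutionary trees, \emph{Algorithmica} 13 (1995).
\bibitem{HaIvLa} J. H{\aa}stad, L. Ivansson and J. Lagergren, Fitting points on the real line and its application to RH mapping, \emph{J. Algorithms} 49 (2003).
\bibitem{LiLaMaMu} L. Liberti, C. Lavor, N. Maculan and A. Mucherino, Euclidean distance geometry and applications, \emph{SIAM Review} 56 (2014).
\bibitem{MaSi} J. Matou\v{s}ek and A. Sidiropoulos, Inapproximability for metric embeddings into $\R^d$, arXiv:0807.2472.
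\bibitem{Me} K. Menger, Untersuchungen \"uber allgemeine Metrik, \emph{Math. Ann.} 100 (1928).
\bibitem{Mo} R. Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, AMS, 2002.
\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).
\bibitem{SiWa} A. Sidiropoulos and Y. Wang, Metric embedding with outliers, arXiv:1508.03600.
\bibitem{Wh} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934).
\end{thebibliography}

\end{document}
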